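\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Hidden Lorentz Violation and\\[4pt] Gauge Symmetry to All Orders}

\bigskip
{\large\bf Abstract}
\end{center}

Chkareuli, Froggatt and Nielsen derived gauge invariance, for operators of dimension at most four, by requiring that constant expectation values of vector fields be hidden by a prescribed change of variables. We extend their principle to classical effective Lagrangians with operators of every dimension, and allow any local change of variables whose leading term is free of derivatives. We prove that the hidden directions form a compact Lie algebra, whose semisimple part is a gauge symmetry to every order in the inverse cutoff. If this part contains all the vector fields, a local field redefinition brings the whole Lagrangian to Yang-Mills form. It is enough to hide one generic infinitesimal expectation value. For Abelian factors the extension is false, as an operator of dimension six shows.

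\newpage

The proposal that gauge bosons owe their existence to a spontaneous breakdown of Lorentz symmetry goes back to Bjorken \cite{bj}. Chkareuli, Froggatt and Nielsen (CFN) \cite{cfn,long} obtained Abelian and non-Abelian gauge theories by demanding that a constant vacuum expectation value (VEV) of the vector fields be unobservable. They kept operators of dimension at most four, imposed $\partial\cdot A=0$ off shell, and prescribed the compensating transformation as a rotation linear in $x$ \cite{fp}. In the non-Abelian case they required every infinitesimal VEV to be hidden. Later variants assume a global symmetry, together with either a constraint on the length of the vector field \cite{cfjn} or gauge invariance of the derivative terms \cite{cfn2}. Operators of any dimension are covered by the coset construction \cite{io,gjt} and by the theory of consistent deformations \cite{bh,bbh,rep}, but both take gauge invariance as an input. Related work classifies the shift symmetries of a single vector field \cite{klein}, or reconstructs amplitudes from given soft theorems \cite{rodina}. As far as we know, it has remained open whether the CFN principle survives in an effective field theory.

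In this letter we prove that it does so for semisimple symmetries, and that it fails for Abelian ones. No internal symmetry and no constraint on $\partial\cdot A$ is assumed. The main difficulty is that the compensating transformation receives corrections along with the Lagrangian. These may be nonlinear, may contain derivatives and higher powers of $x$, and need not obey the gauge algebra. They might therefore cancel the variation of an operator which violates gauge invariance. We exclude this by showing that the first obstruction to gauge invariance would be both covariant and consistent, in the sense familiar from anomalies, and that it must then vanish by the field equations.

Let $\Phi=(A^i_\mu,\phi,\psi)$ consist of $N$ real vector fields and any finite number of real scalars and left-handed Weyl fermions. The metric is $(+,-,-,-)$, the Euclidean product on internal indices is $\langle\ ,\ \rangle$, and $\simeq$ denotes equality up to a total divergence. The Lagrangian density is a formal series in an inverse cutoff $\eps$,
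\begin{equation}
L=L_0+\eps L_1+\eps^2L_2+\dots \label{L}
\end{equation}
For $j\geq1$, $L_j$ is an arbitrary real Lorentz invariant polynomial in the fields and their derivatives, with constant coefficients. The leading term is
\begin{align}
L_0={}&-\tfrac14F^i_{\mu\nu}F^{i\mu\nu}
-\tfrac12\zeta_{ij}(\partial\cdot A^i)(\partial\cdot A^j)
+\tfrac12\langle\partial_\mu\phi,\partial^\mu\phi\rangle
+i\psi^\dagger\bar\sigma^\mu\partial_\mu\psi\nonumber\\
&+\tfrac12M^2_{ij}A^i_\mu A^{j\mu}
+\alpha^{ijk}\,\partial_\nu A^i_\mu\,A^{j\mu}A^{k\nu}+\dots \label{L0}
\end{align}
with $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. The dots stand for all other independent terms of dimension at most four which are at least quadratic in the fields. Each of them is either free of derivatives, or purely bosonic with one derivative. The only cubic vector coupling among them contains the Levi-Civita tensor. All couplings are arbitrary, except that we take $1-\zeta$ to be invertible. This includes the Maxwell case $\zeta=0$, and excludes kinetic terms which allow the Lorentz index of $A_\mu$ to be rotated on its own.

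By a transformation we mean a variation $\delta\Phi=X=X_0+\eps X_1+\dots$ which respects reality and statistics, each $X_j$ being polynomial in $x$, the fields and their derivatives. We write $XW$ for the resulting variation of an expression $W$. A constant infinitesimal VEV $n^i_\mu$ will be called {\em hidden} if there is a transformation $X$ such that $X_0$ contains no derivatives of the fields and
\begin{equation}
XL\simeq0,\qquad X_0\big|_{\Phi=0}=(n^i_\mu,0,0). \label{hid}
\end{equation}
This holds whenever the substitution $A\to A+n$ can be undone, to first order in $n$, by a change of variables of this kind. Nothing is assumed about $X_1,X_2,\dots$ The absence of derivatives in $X_0$ follows from dimensional analysis if $X_0$ is at most linear in $x$ and contains no inverse masses, as in \cite{cfn}.

We begin with one vector field, where the principle already meets its limit. Take
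\begin{equation}
L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\eps^2\,S^\mu{}_\nu S^\nu{}_\rho S^\rho{}_\mu,
\qquad S_{\mu\nu}=\tfrac12(\partial_\mu A_\nu+\partial_\nu A_\mu). \label{ab}
\end{equation}
Every constant VEV, even a finite one, is hidden, and this remains true when minimally coupled matter is added. Under $\delta A_\mu=\partial_\mu\eta$, however, $L$ changes by $3\eps^2\eta\,\partial_\mu\partial_\nu(S^{\mu\rho}S_\rho{}^\nu)$ up to a divergence. If a correction to $\delta A_\mu$ of higher order in $\eps$ could cancel this, the coefficient of $\eta$ would vanish on every solution of Maxwell's equations. On the solution $A_\mu=\partial_\mu(x^1x^2x^3)$, which also obeys $\partial\cdot A=0$, it equals $-18\eps^2$. Hence Abelian gauge invariance is lost, and no deformation of the transformation restores it.

We pass to an arbitrary number of fields, and first determine $X_0$. Consider all transformations with $XL\simeq0$ whose leading term is free of derivatives, and let $\K$ be the set of these leading terms. It is a vector space of symmetries of $L_0$, closed under commutators. Since $L$ is Poincar\'e invariant, $\K$ is also closed under Lorentz transformations and under differentiation with respect to the explicit $x$.

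For $X_0\in\K$ the Euler derivatives of $X_0L_0$ vanish. Their terms with two derivatives on the fields come only from the bosonic kinetic term, with $x$ acting as a parameter. In momentum space this kinetic term is given by the quadratic form
\begin{equation}
K^{\mu\nu}_{ab}p_\mu p_\nu\Phi^a\Phi^b
=p^2\big(\langle\phi,\phi\rangle-A^i_\mu A^{i\mu}\big)
+(1-\zeta)_{ij}(p\cdot A^i)(p\cdot A^j). \label{kin}
\end{equation}
The terms containing a product of two first derivatives give $K^{\mu\nu}_{ab}\,\partial^2X_0^b/\partial\Phi^c\partial\Phi^d=0$. The matrices $K^{\mu\nu}$ have no common kernel on the bosons, so the bosonic components of $X_0$ are affine in the fields. The terms containing a second derivative then say that their linear part $(\delta A,\delta\phi)$ preserves (\ref{kin}) for all $p$. For null $p$ it must preserve the kernel $p\cdot A^i=0$ of this form, so $p\cdot\delta A^i$ is a combination of the $p\cdot A^j$. As this holds for every null $p$, we have $\delta A_\mu=TA_\mu$, where $T$ acts on the index $i$ alone and preserves $1-\zeta$. The two terms of (\ref{kin}) are now separately invariant. Thus $T$ is antisymmetric, and the scalars only rotate among themselves.

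It follows that the terms of $X_0L_0$ with fermions and one derivative come only from the Weyl kinetic term. Varying a boson in them shows that $\delta\psi$ is independent of the bosons. Put $a=\partial(\delta\psi)/\partial\psi$ and $b=\partial(\delta\psi)/\partial\psi^\dagger$. Varying a fermion gives
\begin{equation}
a^\dagger\bar\sigma^\mu+\bar\sigma^\mu a=0,\qquad
(\bar\sigma^\mu b)^T=-\bar\sigma^\mu b .
\end{equation}
The second equation implies $mb=bm^T$ for every matrix $m$ acting on the spinor index. Hence $[m,m']\,b=0$ for any two such matrices, and $b=0$. The first implies that $a$ is anti-Hermitian and acts on flavour alone. So each spinor component $\delta\psi_\alpha$ depends only on $\psi_\alpha$, with the same Jacobian for $\alpha=1$ and $\alpha=2$. This Jacobian must be independent of the fields. Altogether
\begin{equation}
X_0=s(x)+T(x)\Phi, \label{aff}
\end{equation}
where $s$ is a shift of the bosons and $T(x)$ is an {\em internal rotation}: it acts separately on the internal indices of $A$, $\phi$ and $\psi$, and preserves the kinetic terms.

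If $s=0$, then $T$ is constant. Otherwise we could differentiate until $T=T_0+x^\mu U_\mu$ with $U\neq0$. The variation of the quadratic part of $L_0$ would then contain
\begin{equation}
-\langle F^{\mu\nu},U_\mu A_\nu\rangle-\langle\partial\cdot A,\zeta U_\mu A^\mu\rangle
+\langle\partial^\mu\phi,U_\mu\phi\rangle+i\psi^\dagger\bar\sigma^\mu U_\mu\psi , \label{cur}
\end{equation}
and no other terms with the same fields and number of derivatives. The last two terms are divergences only if $U_\mu$ vanishes on $\phi$ and $\psi$. On the transverse waves
\begin{equation}
A^i_\mu=e_\mu\,w^i(p\cdot x),\qquad e\cdot p=0,\quad e^2\neq0, \label{wave}
\end{equation}
the first two reduce to $-e^2\langle w',(p\cdot U)w\rangle$. This is a total derivative only if the antisymmetric matrix $p\cdot U$ is zero. Thus $U=0$, a contradiction.

Suppose now that $n$ is hidden. Then $\partial X_0/\partial x^\mu$ has $s=0$, so $X_0=n+(T_0+x^\mu T_\mu)\Phi$. Under Lorentz transformations $T_0$ is a scalar and the pair $(n_\mu,T_\mu)$ is a four-vector. The vector representation is absolutely irreducible, so the vector part of $X_0$ belongs to $\K$ by itself, and the possible pairs fill a space of the form $\mathbb{R}^{1,3}\otimes V$. An element $(f,T)$ of $V$ with $f=0$ has $T=0$, by the preceding paragraph. We have obtained:

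\medskip
({\bf a}) There is a subspace $\g\subset\mathbb{R}^N$ such that $n$ is hidden exactly when its four components $n_\mu$ lie in $\g$. There are unique internal rotations $T_f$, linear in $f\in\g$, such that
\begin{equation}
\delta_\omega A_\mu=\partial_\mu\omega+T_\omega A_\mu,\qquad
\delta_\omega\phi=T_\omega\phi,\qquad\delta_\omega\psi=T_\omega\psi \label{del}
\end{equation}
belongs to $\K$ for every $\g$-valued polynomial $\omega(x)$ of degree at most one.
\medskip

The action of $T_f$ on the vector fields can be read off from the cubic coupling. Take $\omega=(u\cdot x)f$, and evaluate the terms of $\delta_\omega L_0$ with two vector fields and one derivative on a wave (\ref{wave}) with $e\cdot u=0$. The Levi-Civita coupling drops out, and there remains
$e^2(u\cdot p)\,w'^iw^j(\alpha^{ijk}f^k-T_f^{ij})$.
This must be a total derivative, so for $f\in\g$ and $g\in\mathbb{R}^N$
\begin{equation}
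T_fg=[f,g],\qquad [f,g]^i\equiv\tfrac12(\alpha^{ijk}-\alpha^{jik})f^kg^j. \label{br}
\end{equation}
At this stage the bracket is only a bilinear product on $\mathbb{R}^N$.

To find its properties on $\g$, commute $\delta_f$ with $\delta_{(u\cdot x)g}$, where $f,g\in\g$. Up to sign, the result is the shift $u_\mu[f,g]$ combined with the rotation $(u\cdot x)[T_f,T_g]$. By ({\bf a}),
\begin{equation}
[f,g]\in\g,\qquad T_{[f,g]}=[T_f,T_g]. \label{hom}
\end{equation}
In particular $k=[f,f]$ has $T_k=0$, so the pure shift $\delta A_\mu=v_\mu k$ is in $\K$. Commuting it twice with $\delta_{(u\cdot x)f}$ gives the pure shift $(u\cdot x)^2v_\mu T_f^2k$. A pure shift which is a symmetry solves the linearised field equations. Choose $u\cdot v=0$ and $u^2\neq0$. The vector equation at $x=0$ then gives $T_f^2k=T_f^3f=0$. Since $T_f$ is real and antisymmetric, $[f,f]=T_ff=0$. The bracket is therefore antisymmetric on $\g$, and (\ref{hom}) supplies the Jacobi identity. The positive product $\langle\ ,\ \rangle$ is invariant, and so:

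\medskip
({\bf b}) $\g$ is a compact Lie algebra, represented on the fields by $T$. It is the orthogonal sum of the semisimple algebra $\s=[\g,\g]$ and the centre $\z$. For all $\g$-valued functions,
\begin{equation}
\delta_\eta\delta_\omega-\delta_\omega\delta_\eta=\delta_{[\omega,\eta]}. \label{alg}
\end{equation}

Because $[\s,\s]=\s$, the nested brackets of $r$ linear functions span all homogeneous $\s$-valued polynomials of degree $r$. This is the algebra of polynomial generators used in \cite{io,gjt}. Its generation from finitely many elements parallels Ogievetsky's theorem on general covariance \cite{og}, and a similar observation on non-Abelian dipole charges \cite{dip}. The Euler derivatives of $\delta_\omega L_0$ at a point involve only finitely many derivatives of $\omega$, and these can be matched by a polynomial. Hence:

\medskip
({\bf c}) For every $\s$-valued polynomial $\omega$ there is a transformation
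\begin{equation}
X_\omega=\delta_\omega+O(\eps),\qquad X_\omega L\simeq0. \label{X}
\end{equation}
Moreover $\delta_\omega L_0\simeq0$ for every smooth $\s$-valued function $\omega$.
\medskip

The terms linear in $A$ show that $M^2$ vanishes on $\g$ and $\zeta$ vanishes on $\s$. Thus constant VEVs suffice to remove $(\partial\cdot A)^2$ from the semisimple sector, whereas in \cite{long} this term was removed by means of $x$-dependent backgrounds.

When $\g=\mathbb{R}^N$ we can also say what remains in the Abelian sector of $L_0$. The $\zeta$ term then involves only the fields $A^z$ along an orthonormal basis of $\z$. It is invariant under the transformations in ({\bf a}) and ({\bf c}), and we set it aside. For $\omega=\theta(x)z$, invariance under $\theta=1$ and $\theta=x^\mu$ gives
$\delta_\omega L_0\simeq\theta\,\partial_\mu\partial_\nu\Theta^{\mu\nu}$,
with $\Theta$ a symmetric tensor of dimension at most two. Since the Maxwell term is invariant, $\Theta$ can be taken free of derivatives. It is then the metric times a function $h_z(\phi)$, plus a part quadratic in $A$. Now $\delta_\omega$ commutes with every $\delta_\eta$ in ({\bf a}), so $\partial_\mu\partial_\nu\delta_\eta\Theta^{\mu\nu}=0$. The terms with second derivatives of the fields show that $\delta_\eta\Theta$ is independent of the fields. Taking $\eta$ linear removes the part quadratic in $A$, and taking $\eta$ constant shows that $h_z$ is invariant. Therefore:

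\medskip
({\bf d}) If $\g=\mathbb{R}^N$, then $L_0$ is gauge invariant under all of $\g$, apart from the Abelian terms $h_z(\phi)\,\partial\cdot A^z$ and $\zeta_{zz'}(\partial\cdot A^z)(\partial\cdot A^{z'})$.
\medskip

These exceptional terms vanish for $\partial\cdot A=0$, so ({\bf c}) and ({\bf d}) reproduce the classical gauge invariance found in \cite{cfn}. Some condition on $X_0$ is needed for ({\bf d}). For a single real scalar, the density
$-\frac14F^2+\frac12(\partial\phi)^2+\lambda\phi^2(\partial\cdot A+\kappa A^2)$
is invariant up to a divergence under the special conformal transformation
\[
\delta\phi=\xi\cdot\partial\phi+2(u\cdot x)\phi,\qquad
\delta A_\mu=\xi\cdot\partial A_\mu+A_\nu\partial_\mu\xi^\nu+2u_\mu/\kappa,
\]
where $\xi^\mu=2(u\cdot x)x^\mu-x^2u^\mu$. Indeed $A_\mu$ acts as a Weyl connection, and $\partial\cdot A+\kappa A^2$ transforms like $\phi^2$. Here a change of coordinates compensates the constant shift, although the term $\phi^2A^2$ is forbidden by ({\bf d}).

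We come to the central step, the passage from $L_0$ to $L$. The transformations $X_\omega$ in (\ref{X}) are rigid symmetries. Their corrections have been chosen separately for each polynomial, and need not be local expressions in $\omega$. We shall use them to construct a true gauge symmetry by induction.

Let $\eta(x)$ be an arbitrary $\s$-valued function. Suppose that, for some $j\geq1$, we have a transformation $R(\eta)$ which is linear in $\eta$ and its derivatives, has no other explicit $x$-dependence, and satisfies
\begin{equation}
R(\eta)=\delta_\eta+O(\eps),\qquad
R(\eta)L\simeq\eps^j\langle\eta,\Delta\rangle+O(\eps^{j+1}). \label{ind}
\end{equation}
Here $\Delta$ is an $\s$-valued polynomial in the fields and their derivatives. For $j=1$ we can take $R(\eta)=\delta_\eta$, by ({\bf c}). Our aim is to remove $\Delta$.

Let $E$ denote the Euler derivatives of the full $L$. By $c(E)$ we mean a sum $\sum_Ic^I\partial_IE$ over multi-indices and field components. At each order in $\eps$ the sum is finite, and its coefficients are $x$-independent polynomials in the fields and their derivatives. Let $J_j$ be the set of such polynomials $q$ for which
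\begin{equation}
\eps^jq=\eps\,c(E)+O(\eps^{j+1}) \label{J}
\end{equation}
for some $c$. It is a vector space, closed under total derivatives. We shall make repeated use of the following observation. Let $Z(\eta)=O(\eps)$ be a transformation linear in $\eta$ and its derivatives, which may also depend polynomially on $x$. Then
\begin{equation}
Z(\eta)L\simeq\eps^j\langle\eta,q\rangle+O(\eps^{j+1})
\quad\Longrightarrow\quad q\big|_{x=0}\in J_j, \label{obs}
\end{equation}
where membership is meant componentwise and only the explicit $x$ is set to zero. To see this, write $Z(\eta)L\simeq\sum Z(\eta)E$ and integrate all derivatives off $\eta$. Since $\eta$ is arbitrary, its coefficients on the two sides agree, and at $x=0$ this is (\ref{J}).

The first use of (\ref{obs}) shows that $\Delta$ is covariant modulo $J_j$. For an $\s$-valued polynomial $\omega$, put
\[
Z(\eta)=X_\omega R(\eta)-R(\eta)X_\omega+R([\omega,\eta]).
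\]
This is $O(\eps)$ by (\ref{alg}). Transformations map divergences to divergences, so (\ref{X}) and (\ref{ind}) give
\begin{equation}
Z(\eta)L\simeq\eps^j\langle\eta,C(\omega)\rangle+O(\eps^{j+1}),\qquad
C(\omega)\equiv\delta_\omega\Delta-[\omega,\Delta]. \label{cov}
\end{equation}
The unknown corrections in $X_\omega$ do not appear in $C(\omega)$. We may write $C(\omega)=\sum_IC^I\partial_I\omega$, with finitely many $x$-independent matrices $C^I$. Letting $\omega$ run through the monomials in (\ref{obs}), we find that all entries of all the $C^I$ lie in $J_j$.

The second use is a consistency condition of the Wess-Zumino type \cite{wz}. For constant $f\in\s$, put
\[
Z(\eta)=R(f)R(\eta)-R(\eta)R(f)+R([f,\eta]),
\]
which is again $O(\eps)$. Up to a divergence, $Z(\eta)L$ starts at order $\eps^j$, with coefficient
\begin{align}
&\langle\eta,\delta_f\Delta\rangle-\langle f,\delta_\eta\Delta\rangle
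+\langle[f,\eta],\Delta\rangle\nonumber\\
&\qquad\simeq\Big\langle\eta,\;C(f)-\sum_I(-\partial)_I\big((C^I)^Tf\big)+[f,\Delta]\Big\rangle . \label{wz}
\end{align}
The first two terms multiplying $\eta$ are already known to lie in $J_j$. By (\ref{obs}), so does $[f,\Delta]$, for every $f\in\s$. A semisimple algebra has no centre, and therefore
\begin{equation}
\Delta\in J_j. \label{key}
\end{equation}
The leftover commutator in (\ref{wz}) is the same mismatch which prevents a covariant non-Abelian anomaly from being consistent \cite{bz}. It is absent in the Abelian case, in agreement with the example (\ref{ab}).

By (\ref{key}) we have $\eps^j\Delta=\eps\sum_Ic^I\partial_IE+O(\eps^{j+1})$, with $\s$-valued $c^I$. Integration by parts shows that
$R(\eta)-\eps\sum_I(-\partial)_I\langle\eta,c^I\rangle$
satisfies (\ref{ind}) with $j+1$ in place of $j$. This completes the induction. The conditions on $R$ are linear and Lorentz invariant, so we may also project $R$ onto its Lorentz covariant part. We have proved:

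\medskip
({\bf e}) For every $j$ there is a local, Poincar\'e covariant transformation $R(\eta)=\delta_\eta+O(\eps)$, depending on an arbitrary $\s$-valued function $\eta(x)$, such that $R(\eta)L\simeq O(\eps^j)$.
\medskip

This holds even in the presence of Abelian fields which violate gauge invariance, and of further vector fields whose VEVs are not hidden. In that generality the lower orders of $R$ may be readjusted as $j$ grows.

When $\s=\mathbb{R}^N$ we can remove the corrections to $\delta_\eta$ altogether. By ({\bf c}), $L_0$ is then the usual renormalisable Lagrangian of Yang-Mills fields coupled to scalars and fermions. Let $E_0$ be its Euler derivatives. We need two published facts about this theory, for a semisimple algebra in four dimensions.
\begin{enumerate}
\item[(i)] Every identity $c(E_0)=0$ is a sum of differential consequences of the Noether identities of gauge invariance and of trivial identities. The latter are graded antisymmetric bilinears in $E_0$ and its derivatives. This is the acyclicity of the Koszul-Tate differential \cite{bh,rep}.
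\item[(ii)] Let $W$ be a Lorentz invariant polynomial with $\delta_\eta W\simeq\langle\eta,c(E_0)\rangle$. Then $W\simeq W_{\rm inv}+\sum\Xi E_0$, where $\Xi$ is a Lorentz covariant local polynomial, and $W_{\rm inv}$ is an invariant polynomial in the field strengths, the matter fields and their covariant derivatives. See Corollary 1 of \cite{bh}, Theorem 3.1 of \cite{bbh} and Section 12.2 of \cite{rep}.
\end{enumerate}

Assume that $L_0,\dots,L_{j-1}$ are already invariant under (\ref{del}). Then (\ref{ind}) holds with $R(\eta)=\delta_\eta$ and $\delta_\eta L_j\simeq\langle\eta,\Delta\rangle$. By (\ref{key}),
\begin{equation}
\eps^j\Delta=\eps^r c(E)+O(\eps^{j+1}) \label{red}
\end{equation}
with $r=1$. If $r<j$, the lowest order of (\ref{red}) is an identity $c_0(E_0)=0$. Decompose it as in (i), and replace $E_0$ by $E$ in the trivial part. This defines an operator $\tilde c=c_0+O(\eps)$. Its trivial part annihilates $E$ exactly, and its gauge part does so up to $O(\eps^j)$, by the assumed invariance. Thus $\eps^r\tilde c(E)=O(\eps^{j+1})$, and replacing $c$ by $c-\tilde c$ raises $r$ by one.

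On reaching $r=j$ we have $\Delta=c_0(E_0)$, so (ii) applies to $L_j$. The substitution $\Phi\to\Phi-\eps^j\Xi$ then makes $L_j$ invariant and leaves the lower orders unchanged. It carries each $X_\omega$ into a symmetry with the same leading term, so the argument can be repeated. Each order in $\eps$ is affected by only finitely many of these substitutions, and their composition is a well-defined series:

\medskip
({\bf f}) If $\s=\mathbb{R}^N$, one local, Poincar\'e covariant redefinition $\Phi\to\Phi+O(\eps)$ gives
\begin{equation}
L\simeq-\tfrac14\mathcal F^i_{\mu\nu}\mathcal F^{i\mu\nu}
+\tfrac12\langle D_\mu\phi,D^\mu\phi\rangle
+i\psi^\dagger\bar\sigma^\mu D_\mu\psi-\mathcal U
+\sum_{j\geq1}\eps^j\mathcal L_j . \label{YM}
\end{equation}
Here $D_\mu=\partial_\mu-T_{A_\mu}$ and $\mathcal F_{\mu\nu}=F_{\mu\nu}-[A_\mu,A_\nu]$. The term $\mathcal U$ contains invariant masses, Yukawa couplings and a scalar potential. Each $\mathcal L_j$ is an invariant polynomial in $\mathcal F$, the matter fields and their covariant derivatives.
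\medskip

Statements ({\bf a}), ({\bf b}) and ({\bf f}) combine into a criterion involving a single VEV. Recall that the bracket (\ref{br}) is defined by the cubic couplings, with no assumption of antisymmetry or of the Jacobi identity.

\medskip
{\em Suppose that the brackets $[f,g]$ span $\mathbb{R}^N$, and let $n$ be any one VEV whose four components generate $\mathbb{R}^N$ under repeated brackets. Then $n$ is hidden if and only if a local redefinition $\Phi\to\Phi+O(\eps)$ brings $L$ to the Yang-Mills form (\ref{YM}), with a compact semisimple gauge algebra.}
\medskip

Indeed, if $n$ is hidden, then $\g$ contains its components and is closed under brackets. Hence $\g=\s=\mathbb{R}^N$, and ({\bf f}) applies. Conversely, the gauge transformation of (\ref{YM}) with $\omega=n_\mu x^\mu$, rewritten in the original variables, satisfies (\ref{hid}). Every semisimple Lie algebra is generated by two elements \cite{kur}, and failure to generate is an algebraic condition. So for each such algebra almost every $n$ qualifies.

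Finite VEVs are now easily included. Every term of (\ref{YM}) is invariant under finite gauge transformations, so any finite $n$ with commuting components is removed by the transformation $\exp(-x^\mu T_{n_\mu})$. If one prefers to assume unobservability only along such flat directions, two factorised VEVs $u_\mu f$ and $v_\mu g$ suffice, with $f$ and $g$ generating the algebra. One factorised VEV does not suffice. For example, $SU(2)$ Yang-Mills theory with equal explicit masses for $A^1_\mu$ and $A^2_\mu$ hides every VEV of $A^3_\mu$.

To summarise, the unobservability of a vector condensate enforces semisimple gauge invariance on operators of every dimension, whatever the higher-order corrections to the compensating transformation may be. For the gauge algebra of the Standard Model it protects $SU(3)\times SU(2)$ to all orders. It does not protect hypercharge, for which a term like that in (\ref{ab}) is allowed, unless hypercharge is embedded in a semisimple algebra. The analysis is classical and order by order in $\eps$. Anomaly cancellation remains a separate requirement, and we have not considered the dynamics which produces the condensate.

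\end{document}
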